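\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Lipschitz regularity of bounded minimizers: a short proof]{A short proof of the Lipschitz regularity of bounded minimizers of integral functionals with nonstandard growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Eleuteri and Passarelli di Napoli on the Lipschitz regularity of bounded minimizers of radial integrals with $(p,q)$-growth and $W^{1,r}$ coefficients. The proof needs no penalization, no higher integrability and no Moser iteration. It works in the larger range $r>n$, $q\le p+1-n/r$.
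\end{abstract}

\maketitle

\section{Introduction}

The regularity theory for integrals with $(p,q)$-growth, initiated by Marcellini \cite{M89,M91}, requires $q$ to be close to $p$. How close depends on the regularity of the coefficients and on what is known in advance about the minimizer. For the double phase energy $|Du|^p+a(x)|Du|^q$ with $a\in C^{0,\alpha}$, Colombo and Mingione obtained gradient regularity when $q/p<1+\alpha/n$ \cite{CM1} and, for bounded minimizers, when $q\le p+\alpha$ \cite{CM2}. For general radial integrands with $W^{1,r}$ coefficients, the role of $\alpha$ is played by the Morrey exponent
\[
\alpha:=1-\frac nr .
\]
In this setting Eleuteri, Marcellini and Mascolo \cite{EMM} proved Lipschitz regularity for $q/p<1+\alpha/n$; see \cite{DM,EMMP,EP26} for later developments. Bounded minimizers were treated by Eleuteri and Passarelli di Napoli \cite{EP}, under the conditions
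\begin{equation}\label{oldgap}
r>\max\{n,p+2\},\qquad q<p+1-\max\Big\{\frac nr,\frac{p+2}r\Big\}.
\end{equation}
The purpose of this paper is to give a simpler proof of their theorem.

Let $\Omega\subset\R^n$, $n\ge2$, be bounded and open, and consider
\begin{equation}\label{functional}
\int_\Omega F(x,Du)\,dx,\qquad u:\Omega\to\R^N .
\end{equation}
Here $F(x,\xi)=f(x,|\xi|)$ is a Carath\'eodory function, of class $C^2$ in $\xi$, and $F_\xi$ is weakly differentiable in $x$. Writing $V(t)=(1+t^2)^{1/2}$, the hypotheses of \cite{EP} are
\begin{gather}
\ell\, V(|\xi|)^p\le F(x,\xi)\le L\,V(|\xi|)^q,\tag{F1}\\
\langle F_{\xi\xi}(x,\xi)\zeta,\zeta\rangle\ge\nu\, V(|\xi|)^{p-2}|\zeta|^2,\tag{F2}\\
|F_{\xi\xi}(x,\xi)|\le\tilde L\,V(|\xi|)^{q-2},\tag{F3}\\
|F_{x\xi}(x,\xi)|\le h(x)\,V(|\xi|)^{q-1},\tag{F4}
\end{gather}
for a.e.\ $x\in\Omega$ and all $\xi,\zeta\in\R^{nN}$, where $2\le p\le q$, the constants are positive and $0\le h\in L^r_{\loc}(\Omega)$. We also keep the notion of minimizer stated in \cite{EP}.

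\begin{definition}\label{defmin}
We call $u\in W^{1,1}_{\loc}(\Omega;\R^N)$ a local minimizer of \eqref{functional} if $F(\cdot,Du)\in L^1_{\loc}(\Omega)$ and, for all $\varphi\in C_0^\infty(\Omega;\R^N)$,
\[
\int_{\supp\varphi}F(x,Du)\,dx\le\int_{\supp\varphi}F(x,Du+D\varphi)\,dx .
\]
\end{definition}

\begin{theorem}\label{main}
Assume {\rm(F1)--(F4)} with
\begin{equation}\label{gap}
r>n,\qquad q\le p+\alpha=p+1-\frac nr .
\end{equation}
Then every local minimizer $u\in L^\infty_{\loc}(\Omega;\R^N)\cap W^{1,p}_{\loc}(\Omega;\R^N)$ of \eqref{functional} is locally Lipschitz continuous. If $q<p+\alpha$, $B_R\Subset\Omega$ and $M=\|u\|_{L^\infty(B_R)}$, then
\begin{equation}\label{mainest}
\|Du\|_{L^\infty(B_{R/2})}\le C\,\mathcal K,\qquad
\mathcal K:=1+\frac{M^2}{R^2}+\big(M^\alpha\|h\|_{L^r(B_R)}\big)^{\frac1{p+\alpha-q}},
\end{equation}
with $C=C(n,N,p,q,r,\nu,\tilde L)$.
\end{theorem}

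Conditions \eqref{oldgap} imply $r>n$ and $q<p+\alpha$. Thus Theorem \ref{main} contains \cite[Theorem 1.2]{EP}, including its bound $C(1+M)^{\hat\chi}$, with $\hat\chi=\max\{2,\alpha/(p+\alpha-q)\}$. It also removes the restrictions involving $p+2$ and reaches the endpoint of the condition in \cite{CM2}.

The proof in \cite{EP} uses an approximation lemma for the integrand and adds a penalization of order $2m$ in $u$. It then needs a higher differentiability theorem for the penalized problems, a first Moser iteration, a Gagliardo--Nirenberg inequality leading to higher integrability, a second Moser iteration, and the limit $m\to\infty$. We replace all this by two observations.

The first, in Section \ref{secappr}, is that it is enough to cut off the scalar coefficient of the Euler--Lagrange system $\dive(a(x,|Du|)Du)=0$ at a height $j$. The solutions $v$ of the truncated systems are bounded by $M$ by the maximum principle. They are locally Lipschitz because the system is Laplace's equation wherever the gradient is large.

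The second is that only the region where $|Dv|$ is comparable to its supremum $K$ matters. There every power of $|Dv|$ is essentially a constant. A single Caccioppoli inequality then gives two bounds for the level sets of $|Dv|$, one through Sobolev's inequality and one through $|v|\le M$. In Section \ref{seclevel} we combine them into an ordinary differential inequality, which leads to \eqref{mainest} in Section \ref{secproof}. Only textbook facts are used without proof.

Several ingredients have a history. For maximum principles for vectorial minimizers see \cite{LS}, and for Lipschitz bounds for problems that become linear at infinity see \cite{CE}. Integrating by parts to exploit boundedness is the device behind \cite{Choe,Bil,CKP,AT} and \cite{EP}; in \cite{Bil,AT} it is combined with a maximum principle, for autonomous integrals. Level set estimates in which the ellipticity ratio is bounded through $\|Dv\|_{L^\infty}$ appear in \cite{BM,DM}. Replacing De Giorgi's iteration by a differential inequality is classical \cite[Chapter 2, Lemma 5.1]{LU}. What we add is the choice of the truncation, and the use of the integration by parts on the top level sets, inside that differential inequality.

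Minimality enters only through the following property: for every ball $B\Subset\Omega$,
\begin{equation}\label{compare}
\int_BF(x,Du)\,dx\le\int_BF(x,Dv)\,dx\qquad\text{for all bounded }v\in u+W^{1,2}_0(B;\R^N).
\end{equation}
This is part of the customary definition of local minimizer, which allows Sobolev variations (as in \cite{EMMP,EP26}). Comparison with Sobolev maps is also taken for granted in \cite[proof of Lemma 3.2]{EP}. So that Definition \ref{defmin} is covered as it is written, we derive \eqref{compare} from it in Appendix \ref{app}. With the customary definition the appendix is not needed.

The second order result \cite[Theorem 1.3]{EP} follows as well.

\begin{theorem}\label{second}
Under the assumptions of Theorem \ref{main}, $u\in W^{2,2}_{\loc}(\Omega;\R^N)$. If $q<p+\alpha$, then, with the notation of \eqref{mainest},
\[
\|D^2u\|_{L^2(B_{R/2})}\le C\,\mathcal K^{q-1}\big(R^{\frac n2-1}+\|h\|_{L^2(B_R)}\big).
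\]
\end{theorem}

\section{Preliminary}

From now on (F1)--(F4) and \eqref{gap} are in force. Unless otherwise stated, $C$ depends only on $n,N,p,r,\nu,\tilde L$; it can be taken independent of $q$ because $p\le q\le p+1$. Matrices carry the Euclidean norm, and $\omega_\eps$ is a standard mollifier.

Put $a(x,t)=f_t(x,t)/t$ for $t>0$, so that $F_\xi(x,\xi)=a(x,|\xi|)\xi$. The eigenvalues of $F_{\xi\xi}$ at $|\xi|=t$ are $a$ and $(ta)_t$. Hence (F2)--(F4) give
\begin{equation}\label{struct}
\nu V(t)^{p-2}\le a,\ (ta)_t\le CV(t)^{q-2},\qquad t|D_xa|\le Ch(x)V(t)^{q-1}.
\end{equation}

We use the basic form of the difference quotient method; see e.g.\ \cite[Chapter 8]{Giusti}.

\begin{lemma}\label{diffquot}
Let $B$ be a ball and let $\mathcal A:B\times\R^{nN}\to\R^{nN}$ be globally Lipschitz, with $(\mathcal A(x,\xi)-\mathcal A(x,\zeta))\cdot(\xi-\zeta)\ge\nu|\xi-\zeta|^2$. Then every weak solution $v\in W^{1,2}(B;\R^N)$ of $\dive\mathcal A(x,Dv)=0$ belongs to $W^{2,2}_{\loc}(B;\R^N)$.
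\end{lemma}

\section{The approximation}\label{secappr}

Let $u$ be as in Theorem \ref{main}. Fix $B=B_R\Subset\Omega$ and let $M=\|u\|_{L^\infty(B)}$, which we may suppose positive. In this section and the next we assume $q>2$. The case $q=2$ is recovered in Section \ref{secproof}.

\subsection{The approximating problems}

For $0<\eps<\min\{1,R/4,\dist(B,\partial\Omega)\}$ set
\[
a_\eps(\cdot,t)=a(\cdot,t)*\omega_\eps+\eps V(t)^{q-2},\qquad h_\eps=h*\omega_\eps .
\]
Then $a_\eps\in C^1(\overline B\times(0,\infty))$ satisfies \eqref{struct} with $h_\eps$ in place of $h$, and $a_\eps\to\infty$ uniformly as $t\to\infty$. Set also $a_0=a$. For $\eps\ge0$ and integers $j\ge\nu$ define
\[
\mathcal A_{j,\eps}(x,\xi)=\min\{a_\eps(x,|\xi|),j\}\,\xi,\qquad
F_{j,\eps}(x,\xi)=F(x,0)+\int_0^{|\xi|}\min\{a_\eps(x,t),j\}\,t\,dt .
\]
The function $t\mapsto\min\{ta_\eps,jt\}$ has slope at least $\nu$. So $F_{j,\eps}-\frac\nu2|\xi|^2$ is convex in $\xi$, and $\mathcal A_{j,\eps}=D_\xi F_{j,\eps}$ is monotone as in Lemma \ref{diffquot}. Since $F_{j,\eps}$ has quadratic growth, its integral has a unique minimizer $u_{j,\eps}$ in $u+W^{1,2}_0(B;\R^N)$, and
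\begin{equation}\label{EL}
\int_B\mathcal A_{j,\eps}(x,Du_{j,\eps})\cdot D\varphi\,dx=0\qquad\text{for all }\varphi\in W^{1,2}_0(B;\R^N).
\end{equation}

\begin{lemma}\label{conv}
We have $|u_{j,\eps}|\le M$ in $B$. Moreover $u_{j,\eps}\to u_{j,0}$ in $W^{1,2}(B)$ as $\eps\to0$, and $u_{j,0}\rightharpoonup u$ in $W^{1,2}(B)$ as $j\to\infty$.
\end{lemma}

\begin{proof}
For a unit vector $e\in\R^N$, testing \eqref{EL} with $(e\cdot u_{j,\eps}-M)_+\,e$ gives $D(e\cdot u_{j,\eps}-M)_+=0$. Hence $e\cdot u_{j,\eps}\le M$, which is the first claim.

Testing the systems for $u_{j,\eps}$ and $u_{j,0}$ with their difference, we get
\[
\nu\|Du_{j,\eps}-Du_{j,0}\|_{L^2(B)}\le\|(\mathcal A_{j,\eps}-\mathcal A_{j,0})(\cdot,Du_{j,0})\|_{L^2(B)} .
\]
Since $a$ is locally Lipschitz in $t>0$, uniformly in $x$, we have $a_\eps(x,t)\to a(x,t)$ for a.e.\ $x$ and all $t>0$. So the right hand side tends to $0$ by dominated convergence.

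Finally, $F_{j,0}\uparrow F$. For $i\le j$ the minimality of $u_{j,0}$ gives
\[
\frac\nu2\int_B|Du_{j,0}|^2\,dx\le\int_BF_{i,0}(x,Du_{j,0})\,dx\le\int_BF_{j,0}(x,Du_{j,0})\,dx\le\int_BF(x,Du)\,dx .
\]
Let $\bar u$ be a weak limit point of $(u_{j,0})$. Lower semicontinuity for fixed $i$, followed by monotone convergence, yields $\int_BF(x,D\bar u)\,dx\le\int_BF(x,Du)\,dx$. As $F$ is strictly convex in $\xi$, \eqref{compare} with $v=(u+\bar u)/2$ forces $\bar u=u$.
\end{proof}

\subsection{The Lipschitz continuity of the approximating minimizers}

Fix $j$ and $\eps>0$, and write
\[
v=u_{j,\eps},\qquad w=|Dv| .
\]
Choose $T>0$ such that $a_\eps\ge j$ for $t\ge T$. The field $\mathcal A_{j,\eps}$ equals $j\xi$ for $|\xi|\ge T$, so it is globally Lipschitz by \eqref{struct}. Lemma \ref{diffquot} gives $v\in W^{2,2}_{\loc}(B)$.

On the set $\{w>0\}$ we define the following functions of $x$, evaluating $a_\eps$ and its derivatives at $(x,t)=(x,w(x))$:
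\[
(b,c,g)=\begin{cases}\big(a_\eps,\ (ta_\eps)_t,\ tD_xa_\eps\big)&\text{where }a_\eps<j,\\ (j,\ j,\ 0)&\text{where }a_\eps\ge j.\end{cases}
\]
Thus $\dive(b\,Dv)=0$ and, by the chain rule, $w\,Db=(c-b)Dw+g$ a.e.\ in $\{w>0\}$. Let $P$ be the $n\times n$ matrix with entries $D_iv\cdot D_sv/w^2$, and put
\[
A=b(I-P)+cP,\qquad Q=b\big(|D^2v|^2-|Dw|^2\big)+c|Dw|^2 .
\]
Since $P$ is symmetric, $0\le P\le I$ and $|Dw|\le|D^2v|$, we have
\begin{equation}\label{ell}
\min\{b,c\}I\le A\le\max\{b,c\}I,\qquad Q\ge\min\{b,c\}|D^2v|^2 .
\end{equation}

\begin{lemma}\label{lip}
Let $\phi\in W^{1,2}(B)$ be bounded and compactly supported, with $wD\phi\in L^2(B)$. Then
\begin{equation}\label{identity}
\int_{\{w>0\}}\Big[\phi\,(Q+g\cdot Dw)+w\,(A\,Dw+Pg)\cdot D\phi\Big]\,dx=0 .
\end{equation}
Moreover, $w\in L^\infty_{\loc}(B)$.
\end{lemma}

\begin{proof}
The field $\mathcal A_{j,\eps}(x,Dv)$ is in $W^{1,2}_{\loc}$, and its gradient vanishes a.e.\ on $\{w=0\}$. Differentiate \eqref{EL} in $x_s$, test with $\phi D_sv\in W^{1,2}_0$, and sum over $s$. Because $\sum_sD_{is}v\cdot D_sv=wD_iw$, the integrand on $\{w>0\}$ is
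\begin{multline*}
\sum_{i,s}(b\,D_{is}v+D_sb\,D_iv)\cdot(\phi\,D_{is}v+D_i\phi\,D_sv)\\
=\phi\,\big(b|D^2v|^2+wDb\cdot Dw\big)+w\,\big(b\,Dw+P(wDb)\big)\cdot D\phi .
\end{multline*}
Inserting $wDb=(c-b)Dw+g$ gives \eqref{identity}.

Now take $\phi=\eta\,(1-T/w)_+$ with $0\le\eta\in C_0^\infty(B)$. On $\{w>T\}$ we have $A=jI$, $g=0$ and $wD\phi=(w-T)D\eta+\eta\frac TwDw$. Discarding two nonnegative terms in \eqref{identity}, we find
\[
\int_B(w-T)_+\,Dw\cdot D\eta\,dx\le0 .
\]
So $(w-T)_+^2\in W^{1,1}_{\loc}(B)$ is subharmonic. By the mean value inequality it is locally bounded.
\end{proof}

\subsection{A Caccioppoli type inequality}\label{subcacc}

Let $B_\rho=B_\rho(x_0)\Subset B$, and let $K\ge1$ be such that $w\le K$ a.e.\ in $B_\rho$. We localize by subtracting a cone. For $k\ge\frac14$ put
\[
\phi_k=\Big(\frac wK-\frac{|x-x_0|}\rho-k\Big)_+\ \text{ in }B_\rho,\qquad E_k=\{\phi_k>0\},
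\]
with $\phi_k=0$ outside $B_\rho$. Then $\phi_k\in W^{1,2}$ has compact support in $B_\rho$, $0\le\phi_k\le1$, and
\begin{equation}\label{top}
K/4\le w\le K\qquad\text{a.e.\ in }E_k .
\end{equation}
Set
\[
G_k=\phi_k\frac{|D^2v|}K+|D\phi_k|,\qquad H=K^{q-p}\|h_\eps\|_{L^r(B_\rho)}+K^{\frac{q-p}2}\rho^{-\alpha}.
\]

\begin{lemma}\label{cacc}
For every $k\ge\frac14$ we have $\displaystyle\int_{E_k}G_k\,dx\le CH|E_k|^{1-\frac1r}$.
\end{lemma}

\begin{proof}
Let $\mu=\min\{K^{p-2},j\}$ and $\Lambda=K^{q-p}$. We claim that, a.e.\ in $E_k$,
\begin{equation}\label{frozen}
\mu/C\le b,\ c\le C\Lambda\mu,\qquad|g|\le C\Lambda\mu Kh_\eps .
\end{equation}
By \eqref{top}, $V(w)$ is comparable to $K$ there. Where $a_\eps<j$, \eqref{struct} gives $K^{p-2}\le Cj$, so $\mu$ is comparable to $K^{p-2}$ and \eqref{frozen} is just \eqref{struct}. Where $a_\eps\ge j$, we have $b=c=j$, $g=0$ and $\mu\le j\le C\min\{K^{q-2},j\}\le C\Lambda\mu$. This proves the claim.

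Use \eqref{identity} with $\phi=\phi_k$. In $E_k$ we have $Dw=K(D\phi+e/\rho)$, where $e=(x-x_0)/|x-x_0|$. The Cauchy--Schwarz inequality for $A$ gives
\[
A\,Dw\cdot D\phi\ge\frac K2\Big(A\,D\phi\cdot D\phi-\frac{Ae\cdot e}{\rho^2}\Big).
\]
Therefore
\[
\int_{E_k}\Big[\phi\,Q+\frac{Kw}2A\,D\phi\cdot D\phi\Big]dx\le\int_{E_k}\Big[\frac{K^2}{2\rho^2}Ae\cdot e+K|g|\,G_k\Big]dx .
\]
Divide by $\mu K^2$ and use \eqref{ell}, \eqref{top}, \eqref{frozen} and $\phi^2\le\phi$. This gives
\[
\int_{E_k}G_k^2\,dx\le C\int_{E_k}\big(\Lambda\rho^{-2}+\Lambda h_\eps G_k\big)\,dx .
\]
By the inequalities of Young and H\"older, and since $\rho^{-2}|E_k|^{2/r}\le C\rho^{-2\alpha}$,
\[
\int_{E_k}G_k^2\,dx\le C\int_{E_k}\big(\Lambda\rho^{-2}+\Lambda^2h_\eps^2\big)\,dx\le CH^2|E_k|^{1-\frac2r}.
\]
The lemma follows from the Cauchy--Schwarz inequality.
\end{proof}

\section{The level set estimate}\label{seclevel}

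We keep the notation of Section \ref{subcacc}. The next lemma is the only place where the bound $|v|\le M$ enters the estimates.

\begin{lemma}\label{halving}
There is $\delta=\delta(n,N,p,r,\nu,\tilde L)>0$ with the following property. If $H\,(M/K)^\alpha\le\delta$, then $w\le K/2$ a.e.\ in $B_{\rho/8}(x_0)$.
\end{lemma}

\begin{proof}
For $k\ge\frac14$ let $y(k)=\int\phi_k\,dx$. This function is Lipschitz and $y'(k)=-|E_k|$ a.e. By the inequalities of H\"older and Sobolev,
\[
y(k)\le|E_k|^{\frac1n}\|\phi_k\|_{L^{n/(n-1)}}\le C|E_k|^{\frac1n}\int_{E_k}G_k\,dx .
\]
By \eqref{top}, an integration by parts and $|v|\le M$,
\[
\frac{K^2}{16}\,y(k)\le\int\phi_k|Dv|^2\,dx=-\int v\cdot(\phi_k\Delta v+Dv\,D\phi_k)\,dx\le CMK\int_{E_k}G_k\,dx .
\]
With $\theta=M/K$, Lemma \ref{cacc} turns these two bounds into
\[
y(k)\le C_1H\min\big\{|E_k|^{1+\frac1n-\frac1r},\ \theta|E_k|^{1-\frac1r}\big\}.
\]
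In terms of $Y=y/(C_1H\theta^{n+\alpha})$, this says that $|E_k|\ge\theta^n\Psi(Y(k))$, where
\[
\Psi(s)=\max\{s^{\beta_1},s^{\beta_2}\},\qquad\beta_1=\Big(1+\frac1n-\frac1r\Big)^{-1}<1<\beta_2=\Big(1-\frac1r\Big)^{-1}.
\]
Hence
\[
\Psi(Y)\le-C_1H\theta^\alpha\,Y'\qquad\text{for a.e.\ }k\ge\tfrac14 .
\]
If $Y(\frac38)>0$, we may divide by $\Psi(Y)$ and integrate over $[\frac14,\frac38]$ to obtain
\[
\frac18\le C_1H\theta^\alpha\int_0^\infty\frac{ds}{\Psi(s)}\le C_1\delta\Big(\frac1{1-\beta_1}+\frac1{\beta_2-1}\Big).
\]
This is false for small $\delta$. So $\phi_{3/8}=0$, and $w/K\le\frac38+\frac18$ a.e.\ in $B_{\rho/8}(x_0)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{second}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1. The uniform estimate.} Let $q>2$, and suppose that $K_0\ge1$ satisfies
\begin{equation}\label{K0}
M^\alpha\|h\|_{L^r(B_R)}\le\frac\delta2\,K_0^{p+\alpha-q}.
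\end{equation}
Let $d(x)=\dist(x,\partial B_{3R/4})$ and $S=\|d^2w\|_{L^\infty(B_{3R/4})}$, which is finite by Lemma \ref{lip}. Given a Lebesgue point $x_0\in B_{3R/4}$ of $w$, take
\[
\rho=\frac{d(x_0)}4,\qquad K=\frac{16\,S}{9\,d(x_0)^2}+K_0+\Big(\frac2\delta\Big)^{\frac2\alpha}\frac{M^2}{\rho^2}.
\]
In $B_\rho(x_0)$ we have $d\ge\frac34d(x_0)$, hence $w\le K$. Since $q-p\le\alpha$ and $\|h_\eps\|_{L^r(B_{3R/4})}\le\|h\|_{L^r(B_R)}$,
\[
H\Big(\frac MK\Big)^\alpha\le\frac{M^\alpha\|h\|_{L^r(B_R)}}{K^{p+\alpha-q}}+\Big(\frac M{\rho\sqrt K}\Big)^\alpha\le\delta .
\]
Lemma \ref{halving} gives $w(x_0)\le K/2$. Multiplying by $d(x_0)^2$ and taking the supremum over $x_0$, we get $S\le\frac89S+R^2K_0+CM^2$. Therefore
\begin{equation}\label{uniform}
\|Du_{j,\eps}\|_{L^\infty(B_{5R/8})}\le K_1:=C\Big(K_0+\frac{M^2}{R^2}\Big),
\end{equation}
with $C\ge1$ independent of $j$ and $\eps$.

\smallskip
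\noindent\textbf{Step 2. The passage to the limit.} Let $\eps\to0$ and then $j\to\infty$. By Lemma \ref{conv}, the bound \eqref{uniform} holds for $Du$. It remains to choose $K_0$.

If $q<p+\alpha$, then \eqref{K0} holds with $K_0=1+(2M^\alpha\|h\|_{L^r(B_R)}/\delta)^{1/(p+\alpha-q)}$, and \eqref{mainest} follows. If $q=p+\alpha$, then every point of $\Omega$ is the centre of a ball so small that \eqref{K0} holds with $K_0=1$. So $u$ is again locally Lipschitz.

Finally, if $q=p=2$, the hypotheses also hold with any $q'\in(2,2+\alpha)$ in place of $q$. Since $\delta$ and the constant in \eqref{uniform} do not depend on $q'$, we may let $q'\downarrow2$ in the estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $q>2$ and let $K_0$ satisfy \eqref{K0}. Take $\eta\in C_0^\infty(B_{5R/8})$ with $0\le\eta\le1$, $\eta=1$ on $B_{R/2}$ and $|D\eta|\le C/R$. By \eqref{struct}, \eqref{ell} and \eqref{uniform}, on $\supp\eta\cap\{w>0\}$ we have
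\[
Q\ge\nu|D^2v|^2,\qquad w|A|\le CK_1^{q-1},\qquad|g|\le Ch_\eps K_1^{q-1}.
\]
Also $D^2v=0$ a.e.\ on $\{w=0\}$. Thus \eqref{identity} with $\phi=\eta^2$ and Young's inequality give
\[
\int\eta^2|D^2v|^2\,dx\le CK_1^{2q-2}\int\big(|D\eta|^2+\eta^2h_\eps^2\big)\,dx\le CK_1^{2q-2}\big(R^{n-2}+\|h\|_{L^2(B_R)}^2\big).
\]
We conclude as in Step 2 above.
\end{proof}

\appendix
\section{Smooth and Sobolev variations}\label{app}

Here we show that Definition \ref{defmin} implies \eqref{compare}. This is independent of the rest of the paper. Some care is needed because $F$ need not satisfy a $\Delta_2$ condition, so that finite energy does not obviously make $F_\xi(x,Du)\cdot Du$ integrable. We obtain this integrability by testing with Lipschitz truncations, in the spirit of Lewis \cite{Lewis}. We need truncations with an almost optimal Lipschitz constant. These go back to M\"uller \cite{Mu}, and we construct them directly. Step 3 adapts the mollification argument of \cite{CM2}.

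\begin{lemma}
Assume {\rm(F1)--(F4)} and \eqref{gap}. Then every locally bounded local minimizer in the sense of Definition \ref{defmin} satisfies \eqref{compare}.
\end{lemma}

\begin{proof}
Fix balls $B\Subset B'\Subset B''\Subset\Omega$ and $M>\|u\|_{L^\infty(B'')}$. In this proof, constants may depend on all the fixed data, but not on the parameters $\lambda$ and $\eps$.

Let $\sigma=F_\xi(x,Du)$, so that $|\sigma|=f_t(x,|Du|)$ and $\sigma\cdot Du=|\sigma||Du|$. Since $q-1<p$, we have $\sigma\in L^1_{\loc}$ and $\int\sigma\cdot D\varphi\,dx=0$ for smooth, hence for Lipschitz, $\varphi$ with compact support.

Let $\lambda\ge1$, and let $x,y\in B''$ lie outside a fixed null set, with $|x-y|\le C/\lambda$. Morrey's inequality, (F4) and \eqref{gap} give $|f_t(x,\lambda)-f_t(y,\lambda)|\le C\lambda^{q-1-\alpha}\le C\lambda^{p-1}$. By \eqref{struct}, and then by integration and (F1),
\begin{equation}\label{xy}
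f_t(x,\lambda)\le Cf_t(y,\lambda),\qquad f(x,t)\le Cf(y,t)\quad\text{for }0\le t\le\lambda .
\end{equation}

\noindent\textbf{Step 1. The truncation.} Put $\gamma=(q-p)/2<\frac12$. Fix $\tau\in(0,\frac14)$ so small that $\kappa=(1+\tau)(1+2\tau)$ satisfies $\gamma<1/(1+\kappa)$. For large $\lambda$ let $s_\lambda=nM/\lambda$, and let $O$ be the union of all balls $B_{s/\tau}(x)$ such that
\[
x\in B',\qquad0<s\le s_\lambda,\qquad\fint_{B_s(x)}|Du|\,dy>(1+\tau)\lambda .
\]
For $x\in B'$ define
\[
s(x)=\min\{2\tau\dist(x,\R^n\setminus O),\,s_\lambda\},\qquad u_\lambda(x)=\fint_{B_1(0)}u(x+s(x)y)\,dy .
\]
As $|Ds|\le2\tau<\frac12$, the maps $x\mapsto x+s(x)y$ are uniformly bi-Lipschitz, and
\[
Du_\lambda(x)=\fint_{B_1(0)}Du(x+s(x)y)\,(I+y\otimes Ds(x))\,dy .
\]
Note that $Ds=0$ a.e.\ where $s=0$ or $s=s_\lambda$. Outside $O$ we thus have $Du_\lambda=Du$ a.e., and $|Du|\le(1+\tau)\lambda$ by Lebesgue's theorem. Where $s=s_\lambda$, the divergence theorem gives $|Du_\lambda|\le nM/s_\lambda=\lambda$. Where $0<s(x)<s_\lambda$, the ball $B_{s(x)/\tau}(x)$ is not contained in $O$, so the mean of $|Du|$ over $B_{s(x)}(x)$ is at most $(1+\tau)\lambda$. In all cases $|Du_\lambda|\le\kappa\lambda$.

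By Vitali's lemma, among the balls defining $O$ there are disjoint ones $B_{s_i/\tau}(x_i)$ whose fivefold enlargements cover $O$. Convexity gives $f_t(y,\lambda)(t-\lambda)_+\le f(y,t)$. So by \eqref{xy}, for a.e.\ $x\in B_{5s_i/\tau}(x_i)$,
\[
\tau\lambda f_t(x,\lambda)\le f_t(x,\lambda)\fint_{B_{s_i}(x_i)}(|Du|-\lambda)_+\,dy\le C\fint_{B_{s_i}(x_i)}F(y,Du)\,dy .
\]
Integrating in $x$ and summing over $i$, we obtain
\begin{equation}\label{bad}
\int_O\lambda f_t(x,\lambda)\,dx\le C\int_{B''}F(y,Du)\,dy\le C .
\end{equation}

\noindent\textbf{Step 2. Integrability of $|\sigma||Du|$.} Distinguish the points where $|Du|>\lambda$, the remaining points of $O$, and the rest. In each case, a.e.\ in $B'$,
\[
|\sigma|\min\{|Du|,\lambda\}\le\sigma\cdot Du_\lambda+(1+\kappa)\lambda\big(|\sigma|\chi_{\{|Du|>\lambda\}}+f_t(x,\lambda)\chi_O\big).
\]
Let $0\le\eta\in C_0^\infty(B')$ equal $1$ near $\overline B$, and put $Z(\lambda)=\int\eta|\sigma|\min\{|Du|,\lambda\}\,dx$. Then $Z$ is Lipschitz and $Z'(\lambda)=\int_{\{|Du|>\lambda\}}\eta|\sigma|\,dx$ a.e. Testing with $\eta u_\lambda$ gives $\int\eta\,\sigma\cdot Du_\lambda\,dx\le M\int|\sigma||D\eta|\,dx$. Together with \eqref{bad} this yields
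\[
Z(\lambda)\le C_2+(1+\kappa)\lambda Z'(\lambda)\qquad\text{for a.e.\ large }\lambda .
\]
That is, $(Z(\lambda)-C_2)\lambda^{-1/(1+\kappa)}$ is nondecreasing for large $\lambda$.

On the other hand, $f_t^2=2\int_0^tf_tf_{tt}\le CV^{q-2}f$, so $t^{1-\gamma}f_t\le CV^{p/2}f^{1/2}\le Cf$. Since $\min\{t,\lambda\}\le\lambda^\gamma t^{1-\gamma}$, it follows that $Z(\lambda)\le C\lambda^\gamma$. The nondecreasing function above therefore tends to $0$, and so $Z\le C_2$. Letting $\lambda\to\infty$ shows that $|\sigma||Du|$ is integrable near $\overline B$.

\smallskip
\noindent\textbf{Step 3. Conclusion.} Let $v$ be as in \eqref{compare}; we may assume that it has finite energy. Extend $\varphi=(v-u)/2$ by zero outside $B$. Since $F$ is convex and even in $\xi$, the function $\Phi=F(\cdot,D\varphi)$ is integrable. Since $\varphi$ is bounded, $\varphi_\eps=\varphi*\omega_\eps$ satisfies $|D\varphi_\eps|\le\lambda:=C/\eps$.

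For fixed $x$, let $\psi$ equal $f(x,\cdot)$ on $[0,\lambda]$ and continue along the tangent line beyond $\lambda$. By \eqref{xy} and convexity, $\psi\le Cf(y,\cdot)$ for a.e.\ $y\in B_\eps(x)$. Jensen's inequality gives $F(x,D\varphi_\eps(x))=\psi(|D\varphi_\eps(x)|)\le C(\Phi*\omega_\eps)(x)$. By the convexity of $f(x,\cdot)$,
\[
|\sigma||D\varphi_\eps|\le|\sigma||Du|+F(x,D\varphi_\eps)\le|\sigma||Du|+C\,\Phi*\omega_\eps ,
\]
and the right hand side converges in $L^1$ near $\overline B$. Hence $\int\sigma\cdot D\varphi\,dx=\lim_{\eps\to0}\int\sigma\cdot D\varphi_\eps\,dx=0$. Integrating $F(x,Dv)\ge F(x,Du)+2\sigma\cdot D\varphi$ over $B$ gives \eqref{compare}.
\end{proof}

\end{document}
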